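\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amstext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title[Hadwiger--Debrunner numbers of $d$-intervals]{Hadwiger--Debrunner numbers of $d$-interval hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-interval is a union of at most $d$ closed intervals on a line. Let $h_d(p,q)$ be the number of points needed, in the worst case, to pierce a finite family of $d$-intervals in which among every $p$ members some $q$ have a common point. The case $q=2$ is the subject of the Tardos--Kaiser theorem; for fixed $q>2$ the order of growth in $d$ was unknown. We prove that $h_d(p,q)=\Theta\big(p-q+\frac pq\, d^{q/(q-1)}\big)$ for all $p,q,d$, with absolute constants. We give an explicit formula that is asymptotically exact as $q\to\infty$, uniformly in $p$ and $d$. Finally, we show that $h_d(p,q)=p-q+d$ whenever $q\ge Cd\ln(2d)$, however large $p$ is. This equality extends the Hadwiger--Debrunner theorem for intervals, answers a question of Keller and Smorodinsky, and fails for every $q\le d$.
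\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\em $d$-interval} is a non-empty union of at most $d$ compact intervals of the real line. A {\em $d$-interval hypergraph} is a finite set $H$ of $d$-intervals, called its edges. The literature also treats {\em separated} $d$-intervals, which have one component on each of $d$ fixed lines; this is the setting of Aharoni, Holzman and Zerbib \cite{AHZ}. We return to it only at the end of the paper.

A {\em transversal} of $H$ is a set of points that meets every edge, and $\tau(H)$ is the least size of a transversal. The largest number of pairwise disjoint edges is denoted by $\nu(H)$. For integers $p\ge q\ge2$, we say that $H$ has the {\em $(p,q)$ property} if it has at least $p$ edges, and among any $p$ edges some $q$ have a common point. The {\em Hadwiger--Debrunner number} $h_d(p,q)$ is the maximum of $\tau(H)$ over all $d$-interval hypergraphs with the $(p,q)$ property.

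For $d=1$ everything is known. Part (a) below is due to Gallai \cite{gallai}, and part (b) to Hadwiger and Debrunner \cite{HD}.

\begin{theorem}\label{classical}
\leavevmode
\begin{itemize}
\item[(a)] Every $1$-interval hypergraph satisfies $\tau=\nu$.
\item[(b)] $h_1(p,q)=p-q+1$ for all $p\ge q\ge 2$.
\end{itemize}
\end{theorem}

The finiteness of $h_d(p,q)$ is a case of the theorem of Alon and Kalai \cite{AKal}, which extends the $(p,q)$-theorem of Alon and Kleitman \cite{AKle} to unions of convex sets. For $q=2$, topological methods give a good bound:

\begin{theorem}[Tardos \cite{tardos}, Kaiser \cite{kaiser}]\label{TK}
$h_d(p,2)\le (d^2-d+1)(p-1)$.
\end{theorem}

Alon \cite{alon} found an elementary proof of the bound $2d^2(p-1)$, and Matou\v{s}ek \cite{matousek} constructed examples with $\tau=\Omega(d^2p/\log d)$. Whether such bounds are tight, and what their analogues are for other parameters, are recurring questions in the subject; see \cite{AHZ,AKZ}.

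For $q>2$ the picture has been less complete. Zerbib \cite{zerbib} proved that $h_d(p,q)=O(d^{q/(q-1)})$ when $p$ and $q$ are fixed. The best general estimates are due to Keller and Smorodinsky:

\begin{theorem}[\cite{KS}]\label{KSthm}
There is an absolute constant $C_0$ such that:
\begin{itemize}
\item[(a)] $h_d(p,q)\le C_0\,p\,d^{q/(q-1)}$ for all $p,q,d$.
\item[(b)] If $d\ge2$ and $q\ge C_0d\ln(2d)\ln(ep)$, then $p-q+d\le h_d(p,q)\le p-q+2d+1$.
\end{itemize}
\end{theorem}

They point out that no lower bound comparable to Zerbib's upper bound was known for $q>2$. They also show that for fixed $d$, large $p$ and $q\ge C_d\ln(ep)$, the difference $h_d(p,q)-(p-q)$ is either $\kappa_d$ or $\kappa_d+1$, for an unidentified integer $\kappa_d\in[d,2d]$, and they leave open whether $\kappa_d=d$. (For convex sets, a similar ambiguity of one point was recently removed by Keller \cite{keller}.)

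Our first result gives the order of magnitude of $h_d(p,q)$ for all values of the three parameters.

\begin{theorem}\label{order}
There are absolute constants $c_1,c_2>0$ such that for all $p\ge q\ge2$ and $d\ge1$,
\[
c_1\Big(p-q+\frac pq\,d^{\frac q{q-1}}\Big)\le h_d(p,q)\le c_2\Big(p-q+\frac pq\,d^{\frac q{q-1}}\Big).
\]
\end{theorem}

In particular, Zerbib's exponent is the right one for every $q$, and Theorem \ref{TK} is tight up to a constant factor.

As $q$ grows we can also find the leading constant. For $0\le z\le1$ let
\[
\phi(z)=z^{q-1}\Big(1+\frac{(q-1)(1-z)}{p-q}\Big)^{p-q},
\]
where the second factor is read as $1$ if $p=q$. This function increases strictly from $0$ to $1$ (see Lemma \ref{phi}). Define $\xi=\xi(p,q,d)\in(0,1]$ and $G_d(p,q)$ by
\[
\phi(\xi)=\frac1d,\qquad G_d(p,q)=\max\Big\{p-q+d,\ \frac{p-1}{q-1}\cdot\frac d\xi\Big\}.
\]

\begin{theorem}\label{asymptotic}
For every $\e>0$ there is $q_0$ such that for all $p\ge q\ge q_0$ and all $d\ge1$,
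\[
(1-\e)\,G_d(p,q)\le h_d(p,q)\le(1+\e)\,G_d(p,q).
\]
\end{theorem}

Here are three special cases, all with $q\to\infty$:
\[
h_d(p,q)\sim
\begin{cases}
d^{q/(q-1)} & \text{if } p=q,\\
\max\{p-q+d,\ dp/q\} & \text{if } q/\ln(2d)\to\infty,\\
e\cdot\frac pq\,d^{q/(q-1)} & \text{if } p/q\to\infty \text{ and } (\ln d)/q\to\infty.
\end{cases}
\]
Comparing the first and third cases, we see that a disjoint union of about $p/q$ hypergraphs with the $(q,q)$ property can fall short of the optimum by a factor of $e$.

The last result is the $d$-counterpart of Theorem \ref{classical}(b).

\begin{theorem}\label{exact}
There is an absolute constant $C$ such that
\[
h_d(p,q)=p-q+d\qquad\text{whenever } p\ge q\ge Cd\ln(2d).
\]
On the other hand, $h_d(p,q)>p-q+d$ whenever $q\le d$.
\end{theorem}

Thus $\kappa_d=d$, and the second of the two values does not occur for large $p$. Moreover, unlike in Theorem \ref{KSthm}(b), the threshold for $q$ does not depend on $p$.

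No topology is used. In Section \ref{examples} we give two simple constructions, one of which converts abstract hypergraphs into $d$-interval hypergraphs at almost no loss. In Section \ref{tools} we collect the tools for the upper bounds. The key one says that there is always a fractional choice of $\tau(H)$ {\em distinct} edges covering no point more than $d$ times. Theorems \ref{order}, \ref{asymptotic} and \ref{exact} are proved in Section \ref{main}, by rounding this fractional choice in three different ways and by a random construction. Section \ref{tight} discusses the range in Theorem \ref{exact} and what remains open.

Throughout the paper we write
\[
b=q-1,\qquad m=p-1.
\]

\section{Two constructions}\label{examples}

Our examples consist of subsets of $[n]=\{1,\ldots,n\}$. A {\em run} is a set of consecutive integers. A non-empty union of at most $d$ runs becomes a $d$-interval when each maximal run $\{i,\ldots,j\}$ is replaced by $[i,j]$. This preserves common points. It also preserves $\tau$, since the points of a transversal may be rounded down to integers.

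The first construction takes all $d$-intervals of large total length. Examples of this kind appear in \cite{AKZ}, and the bound $p-q+d$ is from \cite{KS}.

\begin{proposition}\label{long}
We always have $h_d(p,q)\ge\max\{p-q+d,\ dm/b\}$. If $q\le d$, then $h_d(p,q)\ge p-q+d+1$.
\end{proposition}

\begin{proof}
Let $n$ be large, and let $H$ consist of all unions of at most $d$ runs in $[n]$ that have more than $bn/p$ elements. Any $p$ edges have total size more than $bn$, so some point lies in $q$ of them. Thus $H$ has the $(p,q)$ property.

Let $N=\lceil dp/b\rceil-1$, so that $d\le N<dp/b$. Removing fewer than $N$ points from $[n]$ leaves $N$ runs, some possibly empty. The $d$ longest of them contain at least $d(n-N)/N>bn/p$ points, so their union is an edge. Hence
\begin{equation}\label{longbound}
h_d(p,q)\ge\lceil dp/b\rceil-1.
\end{equation}
In particular $h_d(q,q)\ge d$, and $h_d(q,q)\ge d+1$ if $b<d$. Adding $p-q$ new isolated points as edges to a hypergraph with the $(q,q)$ property gives one with the $(p,q)$ property. Therefore $h_d(p,q)\ge p-q+h_d(q,q)$.

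It remains to prove $h_d(p,q)\ge dm/b$. For $d\ge b$ this follows from (\ref{longbound}). For $d\le b$ we have $dm/b=d+d(p-q)/b\le p-q+d$.
\end{proof}

For the second construction, let $\Gamma$ be a hypergraph on a finite vertex set. Its {\em rank} $r(\Gamma)$ is the largest size of an edge. Its {\em fractional matching number} $\nu^*(\Gamma)$ is the largest total of non-negative weights on the edges such that each vertex receives weight at most $1$. Call $\Gamma$ {\em $(p,q)$-crowded} if in every sequence of $p$ edges, {\em repetitions allowed}, some $q$ terms have a common vertex.

\begin{lemma}\label{blowup}
If $\Gamma$ is $(p,q)$-crowded and $r(\Gamma)<d$, then
\[
h_d(p,q)\ge\big(d-r(\Gamma)\big)\,\nu^*(\Gamma).
\]
\end{lemma}

\begin{proof}
Write $r=r(\Gamma)$. Replace the vertices of $\Gamma$ by disjoint runs of length $n>pd$, called blocks. For an edge $A$ of $\Gamma$ let $\hat A$ be the union of its blocks. Let $H$ consist of all sets obtained from some $\hat A$ by deleting at most $d-r$ points. Each of these is a union of at most $d$ runs, and there are more than $p$ of them.

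Among any $p$ edges of $H$, some $q$ come from sets $\hat A$ that share a block. At most $qd<n$ points were deleted from these $q$ sets, so they have a common point. Thus $H$ has the $(p,q)$ property.

A transversal $T$ of $H$ has more than $d-r$ points in each $\hat A$, since otherwise $\hat A\setminus T$ would be an edge. Summing these inequalities with the weights of an optimal fractional matching gives $|T|\ge(d-r)\nu^*(\Gamma)$.
\end{proof}

\begin{example}\label{projective}
For a prime $\ell$, let $\Pi_\ell$ be the hypergraph of hyperplanes in the $q$-dimensional projective space over $\mathbb F_\ell$. Any $q$ hyperplanes meet, so $\Pi_\ell$ is $(q,q)$-crowded. There are $(\ell^{q+1}-1)/(\ell-1)$ points, and a hyperplane contains $(\ell^q-1)/(\ell-1)$ of them. Using equal weights we get
\[
r(\Pi_\ell)\le2\ell^{\,b},\qquad \nu^*(\Pi_\ell)\ge\ell .
\]
We let $\Pi_1$ be a single edge with one vertex; it has the same properties with $\ell=1$. \hspace{\stretch{1}}$\lozenge$
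\end{example}

Such examples bound the {\em fractional} transversal number from below (compare \cite{zerbib}). Lemma \ref{blowup} supplies the missing factor of $d$.

\begin{corollary}\label{lowerorder}
$h_d(p,q)\ge\frac1{32}\cdot\frac mb\, d^{1+1/b}$.
\end{corollary}

\begin{proof}
Let $y=(d/4)^{1/b}$, and note that $y\ge d^{1/b}/4$. If $y<2$ then $d^{1/b}<8$, and Proposition \ref{long} suffices. Otherwise choose a prime $\ell\in[y/2,y]$, and let $\Gamma$ be the disjoint union of $\lfloor m/b\rfloor$ copies of $\Pi_\ell$. Of any $p$ edges some $q$ lie in the same copy, so $\Gamma$ is $(p,q)$-crowded. Since $r(\Gamma)\le d/2$ and $\nu^*(\Gamma)\ge\frac m{2b}\cdot\frac18d^{1/b}$, Lemma \ref{blowup} gives the claim.
\end{proof}

\section{Tools for the upper bounds}\label{tools}

Let $H$ be a $d$-interval hypergraph. For a function $f:H\to\mathbb R_+$ we write
\[
|f|=\sum_{e\in H}f(e),\qquad \Delta(f)=\max_{u\in\mathbb R}\sum_{e\ni u}f(e).
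\]
For $P\subseteq H$, the number $\Delta(P)$ is the largest number of members of $P$ through one point. The $(p,q)$ property says that $|H|\ge p$, and that every $P\subseteq H$ with $\Delta(P)\le b$ has at most $m$ members. We use it in the following form.

\begin{observation}\label{pad}
Suppose that $H$ has the $(p,q)$ property. If $P\subseteq H$ and $\Delta(P)\le s\le b$, where $s$ is an integer, then $|P|\le p-q+s$.
\end{observation}

\begin{proof}
Since $\Delta(H)>b$, there are more than $b-s$ edges outside $P$. Adding $b-s$ of them to $P$ gives a family with $\Delta\le b$. Hence $|P|+b-s\le m$.
\end{proof}

Alon \cite{alon} showed that $\tau\le d\nu^*$. Equivalently, there is a function $f$ with $|f|=\tau$ and $\Delta(f)\le d$. The next lemma adds the requirement $f\le1$. This matters because the $(p,q)$ property concerns distinct edges.

\begin{lemma}\label{LP}
Every $d$-interval hypergraph $H$ has a function $f:H\to[0,1]$ with $|f|=\tau(H)$ and $\Delta(f)\le d$.
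\end{lemma}

\begin{proof}
Let $V$ be the set of left endpoints of components of edges. Edges with a common point have a common point in $V$. So maximizing $|f|$ subject to $0\le f\le1$ and $\Delta(f)\le d$ is a finite linear program. By duality, its value is
\[
d\sum_{v\in V}g(v)+\sum_{e\in H}a(e)
\]
for some non-negative functions $g$ and $a$ satisfying $g(e)+a(e)\ge1$ for all $e\in H$. Here $g(X)$ denotes $\sum_{v\in V\cap X}g(v)$.

Choose in each edge $e$ a component $e^*$ with $g(e^*)\ge g(e)/d$. A transversal of the intervals $e^*$ is a transversal of $H$. Hence, by Theorem \ref{classical}(a), there is $M\subseteq H$ with $|M|\ge\tau(H)$ such that the intervals $e^*$, $e\in M$, are pairwise disjoint. Then
\[
\tau(H)\le|M|\le\sum_{e\in M}\big(d\,g(e^*)+a(e)\big)\le d\sum_{v\in V}g(v)+\sum_{e\in H}a(e).
\]
Scaling down an optimal $f$ completes the proof.
\end{proof}

To round $f$, we replace the points of the line by a limited number of cells.

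\begin{lemma}\label{cells}
Let $f:H\to\mathbb R_+$ and $\eta>0$. The line can be partitioned into at most $4d|f|/\eta+1$ cells, such that for each cell the edges that meet it without containing it have total weight at most $\eta$. In particular, the edges that meet a given cell have total weight at most $\Delta(f)+\eta$.
\end{lemma}

\begin{proof}
For each edge $e$, put mass $f(e)$ at each endpoint of each of its components. The total mass is at most $2d|f|$. Let $u_0=-\infty$, and let $u_{i+1}$ be the least point for which $(u_i,u_{i+1}]$ has mass more than $\eta$, as long as such a point exists. This produces at most $2d|f|/\eta$ points. The cells are these points and the open intervals into which they cut the line. Each open cell has mass at most $\eta$, and an edge that meets it without containing it has an endpoint inside it.
\end{proof}

The first rounding is by sampling and alteration, as for column-sparse packing programs \cite{BKNS}.

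\begin{lemma}\label{sample}
Let $s$ be a positive integer, let $0<\delta\le\frac12$, and let $f:H\to[0,1]$ satisfy $\Delta(f)\le(1-2\delta)s$. Then there is $P\subseteq H$ with $\Delta(P)\le s$ and
\[
|P|\ge\Big(1-\frac{5d}{\delta^2s}\,e^{-\delta^2s/2}\Big)|f|.
\]
\end{lemma}

\begin{proof}
If $|f|\le s$, take any $\lceil|f|\rceil$ edges. Otherwise, Lemma \ref{cells} with $\eta=\delta s$ gives at most $5d|f|/(\delta s)$ cells, each met by edges of total weight at most $(1-\delta)s$. Select each edge $e$ independently with probability $f(e)$. Let $X$ be the number of selected edges that meet a given cell. Since $(e^\delta-1)(1-\delta)\le\delta-\delta^2/2$, we have
\[
\Ex\max\{X-s,0\}\le\frac1\delta\,\Ex\, e^{\delta(X-s)}\le\frac1\delta\exp\big((e^\delta-1)(1-\delta)s-\delta s\big)\le\frac1\delta\,e^{-\delta^2s/2}.
\]
For each cell, discard $\max\{X-s,0\}$ of the selected edges that meet it. The remaining family has $\Delta\le s$, and its expected size is at least the stated bound.
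\end{proof}

Finally, we need some facts about $\phi$. The last of them explains its role: it is the Chernoff estimate for a binomial tail.

\begin{lemma}\label{phi}
The function $\phi$ is strictly increasing on $[0,1]$. For $0<z\le z'\le1$ and $0\le\delta<1$ we have:
\begin{itemize}
\item[(a)] $\phi(z')\ge(z'/z)^b\,e^{-b(z'-z)}\,\phi(z)$.
\item[(b)] $\phi((1-\delta)z)\le e^{-b\delta^2/2}\,\phi(z)$.
\item[(c)] $z^b\le\phi(z)\le(ez)^b$, and hence $d^{-1/b}/e\le\xi\le d^{-1/b}$.
\item[(d)] If $X\sim\Bin(m,zb/m)$, then $\frac{\phi(z)}{4b}\le\Pr[X=b]\le\Pr[X\ge b]\le\phi(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p>q$ then $\phi(z)=z^b\big(\frac{m-bz}{m-b}\big)^{m-b}$, and so
\[
(\ln\phi)'(z)=\frac bz-\frac{b(m-b)}{m-bz}\ge\frac bz-b .
\]
The same lower bound holds if $p=q$. It gives monotonicity and, upon integration, (a). Part (b) follows from (a), because $-\ln(1-\delta)-\delta z\ge\delta^2/2$. Part (c) holds because the second factor in the definition of $\phi$ lies between $1$ and $e^b$.

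The upper bound in (d) is the Chernoff--Hoeffding inequality \cite[Theorem 1]{hoeffding}. For the lower bound, let $Y\sim\Bin(m,b/m)$. Then $\Pr[X=b]=\phi(z)\Pr[Y=b]$. The most likely value of $Y$ is $b$, and $\Pr[Y<2b]\ge\frac12$ by Markov's inequality. Hence $\Pr[Y=b]\ge\frac1{4b}$.
\end{proof}

\section{Proof of Theorems \ref{order}, \ref{asymptotic} and \ref{exact}}\label{main}

We begin with the exact result, which is used in the proofs of the other two. The idea is to count the edges that {\em miss} each point. This turns a packing problem into a covering problem, in which rounding up does no harm. The treatment of large and small weights resembles the method of Kolliopoulos and Young \cite{KY} for covering with multiplicity constraints.

\medskip

{\em Proof of Theorem \ref{exact}:} Both lower bounds are in Proposition \ref{long}. Put
\[
L=\lceil16\ln(200d^2)\rceil\ge85,\qquad k=p-q+1.
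\]
We prove the upper bound whenever $b\ge25Ld$, which suffices. Suppose that $H$ has the $(p,q)$ property and $\tau(H)\ge k+d$. We shall find $P\subseteq H$ with
\begin{equation}\label{goal}
\Delta(P)\le25Ld\qquad\text{and}\qquad|P|-\Delta(P)\ge k.
\end{equation}
This contradicts Observation \ref{pad} with $s=\Delta(P)$.

Let $f$ be given by Lemma \ref{LP}. Let $P_0$ be the set of edges with $f(e)\ge1/L$, so that $\Delta(P_0)\le Ld$. Let $f'$ be the restriction of $f$ to $R=H\setminus P_0$, and put $W=|f'|$. Note that $Lf'$ takes values in $[0,1]$. We take $P=P_0\cup P_1$, with $P_1\subseteq R$ chosen as follows.

{\em Case 1: $W\ge12d$.} Apply Lemma \ref{sample} to $Lf'$ with $\delta=\frac14$ and $s=2Ld$. Here $5d/(\delta^2s)=40/L\le\frac12$. We get $P_1\subseteq R$ with $\Delta(P_1)\le2Ld$ and $|P_1|\ge LW/2$. Then $\Delta(P)\le3Ld$. Since $|P_0|\ge|f|-W\ge k-W$, we have
\[
|P|-\Delta(P)\ge k+\Big(\frac L2-1\Big)W-3Ld\ge k+\frac L4\cdot12d-3Ld=k.
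\]

{\em Case 2: $W<12d$.} For a point $u$, let $r(u)$ be $k$ minus the number of edges of $P_0$ that miss $u$. The edges of $H$ that miss $u$ have total $f$-weight at least $|f|-d\ge k$. As $f\le1$, those that belong to $R$ have total weight at least $r(u)$.

Apply Lemma \ref{cells} to $f'$ with $\eta=\frac12$, obtaining at most $97d^2$ cells. For a cell $I$ let $r(I)=\max_{u\in I}r(u)$. This is an integer, and we need only consider cells with $r(I)\ge1$. For such a cell, the edges of $R$ that are disjoint from $I$ have total weight at least $r(I)-\frac12\ge r(I)/2$.

Form $P_1$ by selecting each $e\in R$ independently with probability $Lf(e)$. Let $X_I$ be the number of selected edges disjoint from $I$. Then $\Ex X_I\ge Lr(I)/2\ge2r(I)$, and Chernoff's lower tail bound gives
\[
\Pr[X_I<r(I)]\le\Pr\big[X_I\le\tfrac12\Ex X_I\big]\le e^{-\Ex X_I/8}\le e^{-L/16}\le\frac1{200d^2}.
\]
Also, $\Pr[|P_1|>24Ld]\le\frac12$ by Markov's inequality. So there is a choice of $P_1$ with $|P_1|\le24Ld$ and $X_I\ge r(I)$ for every cell $I$. Then $\Delta(P)\le25Ld$, and every point is missed by at least $k$ members of $P$. This is (\ref{goal}). \hspace{\stretch{1}}$\square$

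\medskip

When $d$ is much larger than $q$, independent sampling does not give the right constant. We choose the edges one at a time instead.

\begin{lemma}\label{greedy}
Let $0<\delta\le\frac12$ and $0<z\le1$. If $b\le\delta d/2$ and $\phi(z)\le\delta^2/(20d)$, then
\[
h_d(p,q)\le\frac{1+\delta}{1-\delta}\cdot\frac{md}{bz}.
\]
\end{lemma}

\begin{proof}
Suppose that $H$ has the $(p,q)$ property and that $\tau=\tau(H)$ exceeds this bound. Put $w=d/\tau$, so that
\[
\frac{1+\delta}{1-\delta}\,w<\frac{zb}m\le1.
\]
By Lemma \ref{LP}, there is a probability distribution $\lambda$ on $H$ with $\Delta(\lambda)\le w$ and $\lambda(e)\le w/d$ for all $e$. Lemma \ref{cells} with $\eta=\delta w$ gives at most $5d/(\delta w)$ cells, each met by edges of total $\lambda$-weight at most $(1+\delta)w$.

We build a random family $P$, starting from the empty one. Call a cell {\em full} if $b$ members of $P$ meet it. Call an edge {\em blocked} if it belongs to $P$ or meets a full cell. As long as $|P|<m$ and the blocked edges have total weight at most $\delta$, add to $P$ an edge drawn from $\lambda$ conditioned on not being blocked. At all times $\Delta(P)\le b$.

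Whatever the history, the next edge meets a given cell with probability at most $(1+\delta)w/(1-\delta)<zb/m$. So the final number of members of $P$ that meet this cell is stochastically dominated by $\Bin(m,zb/m)$. By Lemma \ref{phi}(d), the cell ends up full with probability at most $\phi(z)$. The expected weight of the edges blocked at the end is therefore at most
\[
m\cdot\frac wd+\frac{5d}{\delta w}\cdot(1+\delta)w\cdot\phi(z)\le\frac bd+\frac{10d}\delta\,\phi(z)\le\delta.
\]
Fix an outcome in which this weight is at most $\delta$. In this outcome the process stopped because $|P|=m$, and some edge is not blocked. Adding that edge gives $p$ distinct edges with $\Delta\le b$, a contradiction.
\end{proof}

The matching lower bound comes from a random hypergraph. Some care is needed because crowdedness allows repeated edges.

\begin{lemma}\label{random}
Let $0<\delta\le\frac1{10}$ and $0<z\le1$. There is a $(p,q)$-crowded hypergraph $\Gamma$ with
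\[
r(\Gamma)\le\frac{400\,q^4}{\delta^3z\,\phi(z)}\qquad\text{and}\qquad\nu^*(\Gamma)\ge\frac m{(1+4\delta)\,bz}.
\]
\end{lemma}

\begin{proof}
Put
\[
w=\frac{zb}m,\qquad n=\Big\lceil\frac{2q}{\delta w}\Big\rceil,\qquad t=\Big\lceil\frac{360\,q^4}{\delta^2zw\,\phi(z)}\Big\rceil,
\]
and note that $p\le n\le5p/(\delta z)$. Let $S_1,\ldots,S_t$ be independent random subsets of $[n]$, each containing each element independently with probability $w$. Call $S_j$ {\em small} if $|S_j|\le(1+\delta)wn$. For $i\in[n]$, let the edge $A_i$ consist of those $j\in[t]$ for which $S_j$ is small and contains $i$, together with one private vertex.

Consider a multiset of $p$ elements of $[n]$. If some $i$ has multiplicity at least $q$, then the private vertex of $A_i$ is common to $q$ terms. So assume that all multiplicities are less than $q$. Choose a set $Z\subseteq[n]$ of exactly $p$ elements that contains the support of the multiset. For a uniformly random $q$-subset of $Z$, let $Y$ be the sum of the multiplicities of its elements. Then $Y$ is an integer, $Y\le q^2$, and $\Ex Y=q$. Hence $q\le(q-1)+q^2\Pr[Y\ge q]$. Thus at least $q^{-2}\binom pq$ of the $q$-subsets of $Z$ have total multiplicity at least $q$; call these {\em heavy}.

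By Lemma \ref{phi}(d), the probability that $S_j\cap Z$ is a heavy $q$-subset is at least
\[
\frac1{q^2}\binom pqw^q(1-w)^{p-q}=\frac{pw}{q^3}\binom mbw^b(1-w)^{m-b}\ge\frac{pw\,\phi(z)}{4q^4}.
\]
Independently of this, Markov's inequality shows that $|S_j\setminus Z|\le(1+\delta/2)wn$ with probability at least $\delta/3$. If both events occur, then $S_j$ is small, because $q\le\delta wn/2$. In that case $j$ is a common vertex of $q$ terms of the multiset. The probability that this happens for no $j$ is at most
\[
\exp\Big(-t\cdot\frac{\delta pw\,\phi(z)}{12q^4}\Big)\le\exp\Big(-\frac{30p}{\delta z}\Big).
\]
The number of multisets is
\[
\binom{n+p-1}p\le\Big(\frac{2en}p\Big)^p\le\Big(\frac{28}{\delta z}\Big)^p\le\exp\Big(\frac{28p}{\delta z}\Big).
\]
So with probability more than $\frac12$, the hypergraph $\{A_1,\ldots,A_n\}$ is $(p,q)$-crowded.

The expected number of $i$ with $|A_i|>tw/\delta+1$ is at most $\delta n$. Hence, with probability at least $\frac12$, there are at most $2\delta n$ such $i$. Fix an outcome in which both events hold, and obtain $\Gamma$ by deleting these large edges. Then $\Gamma$ is $(p,q)$-crowded, and its rank is at most $tw/\delta+1$, which is within the stated bound. It has at least $(1-2\delta)n$ edges, and each vertex lies in at most $(1+\delta)wn$ of them. Equal weights give
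\[
\nu^*(\Gamma)\ge\frac{1-2\delta}{(1+\delta)w}\ge\frac1{(1+4\delta)w}.\qedhere
\]
\end{proof}

\medskip

{\em Proof of Theorem \ref{asymptotic}:} Fix $0<\delta\le\frac1{10}$, and write $G=G_d(p,q)$. We show that
\[
(1-6\delta)G\le h_d(p,q)\le(1+5\delta)G
\]
when $b$ is large enough in terms of $\delta$ alone.

For the upper bound there are three ranges of $d$. If $d<\sqrt b$, then Theorem \ref{exact} applies and gives $h_d(p,q)=p-q+d\le G$.

If $d\ge b^2$, use Lemma \ref{greedy} with $z=(1-\delta)\xi$. We have $b\le\delta d/2$, and Lemma \ref{phi}(b) gives $\phi(z)\le e^{-b\delta^2/2}/d\le\delta^2/(20d)$. Therefore
\[
h_d(p,q)\le\frac{1+\delta}{(1-\delta)^2}\cdot\frac{md}{b\xi}\le(1+5\delta)G.
\]

If $\sqrt b\le d<b^2$, put $s=\min\{b,d\}$. Then $s\ge\sqrt b$ and $d\le s^4$, so $\frac{5d}{\delta^2s}e^{-\delta^2s/2}\le\delta$. Let $H$ have the $(p,q)$ property. Multiply the function of Lemma \ref{LP} by $(1-2\delta)s/d\le1$ and apply Lemma \ref{sample}. We get $P\subseteq H$ with $\Delta(P)\le s$ and $|P|\ge(1-3\delta)\frac sd\,\tau(H)$. By Observation \ref{pad},
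\[
(1-3\delta)\,\tau(H)\le\frac ds\,(p-q+s).
\]
The right-hand side is $p-q+d$ if $s=d$, and $dm/b$ if $s=b$. In either case it is at most $G$, and so $\tau(H)\le(1+5\delta)G$.

We turn to the lower bound. If $\xi\ge1-\delta$, it follows from Proposition \ref{long}. Assume then that $\xi'=\xi/(1-\delta)<1$. By Lemma \ref{phi}(b),
\[
\frac1{\phi(\xi')}\le d\,e^{-b\delta^2/2}.
\]
We cannot simply use Lemma \ref{random} with $z=\xi'$, because its rank bound has a factor $1/z$, and $\xi'$ may be arbitrarily small. Instead we take a product with a projective space.

Let $z_0=\delta^2/8$. If $\xi'\ge z_0$, put $\ell=1$. Otherwise choose a prime $\ell$ with $z_0\le\ell\xi'\le2z_0$. Let $z=\ell\xi'$. In both cases $z_0\le z\le1$ and $z-\xi'\le\delta^2/4$. By Lemma \ref{phi}(a),
\[
\frac{\ell^{\,b}}{\phi(z)}\le\frac{e^{b(z-\xi')}}{\phi(\xi')}\le d\,e^{-b\delta^2/4}.
\]
Let $\Gamma$ be given by Lemma \ref{random} for this $z$. Let $\Gamma'$ be the hypergraph of all Cartesian products $A\times B$ with $A\in\Gamma$ and $B\in\Pi_\ell$. Among any $p$ such products, some $q$ have first factors with a common vertex. Their second factors also have a common vertex, by Example \ref{projective}. Hence $\Gamma'$ is $(p,q)$-crowded. Multiplying ranks, and multiplying fractional matchings, we get
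\[
r(\Gamma')\le\frac{800\,q^4}{\delta^3z_0}\,d\,e^{-b\delta^2/4}\le\delta d,\qquad
\nu^*(\Gamma')\ge\frac{\ell m}{(1+4\delta)bz}=\frac{1-\delta}{1+4\delta}\cdot\frac m{b\xi}.
\]
Lemma \ref{blowup} now gives
\[
h_d(p,q)\ge\frac{(1-\delta)^2}{1+4\delta}\cdot\frac{md}{b\xi}\ge(1-6\delta)\,\frac{md}{b\xi}.
\]
Together with $h_d(p,q)\ge p-q+d$, this completes the proof. \hspace{\stretch{1}}$\square$

\medskip

{\em Proof of Theorem \ref{order}:} Note that $p/q\le m/b\le2p/q$ and $q/(q-1)=1+1/b$. The lower bound follows from Proposition \ref{long} and Corollary \ref{lowerorder}.

Let $q_0$ be given by Theorem \ref{asymptotic} for $\e=1$. If $q\ge q_0$, then by Lemma \ref{phi}(c),
\[
h_d(p,q)\le2\max\Big\{p-q+d,\ e\,\frac mb\,d^{1+1/b}\Big\},
\]
as required. If $q<q_0$, put $D=\max\{d,4q_0\}$. Every $d$-interval is a $D$-interval. Apply Lemma \ref{greedy} with $D$ in place of $d$, with $\delta=\frac12$ and $z=D^{-1/b}/(80e)$. Its hypotheses hold, since $b\le D/4$ and $\phi(z)\le(ez)^b\le1/(80D)$. Hence
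\[
h_d(p,q)\le h_D(p,q)\le240e\,\frac mb\,D^{1+1/b}\le240e\,(4q_0)^2\,\frac mb\,d^{1+1/b}.
\]
This proves the upper bound. \hspace{\stretch{1}}$\square$

\section{How far does the exact formula extend?}\label{tight}

By Theorem \ref{exact}, the threshold for $q$ beyond which $h_d(p,q)=p-q+d$ holds for all $p$ lies between $d+1$ and $O(d\ln(2d))$. On the diagonal $p=q$, a greedy argument shows that the lower estimate is the truth.

\begin{proposition}\label{diagonal}
$h_d(q,q)=d$ if and only if $q>d$.
\end{proposition}

\begin{proof}
In view of Proposition \ref{long}, it is enough to show that if every $d+1$ edges of $H$ have a common point, then $\tau(H)\le d$. We may assume that the edges of $H$ do not all have a common point.

Let $a_0$ lie to the left of all edges. For $j=1,\ldots,d+1$, let $a_j$ be the least number such that every edge meets $[a_{j-1},a_j]$. When $a_j$ exists, we have $a_j>a_{j-1}$ by our assumption, and some edge misses $[a_{j-1},a_j)$. If $a_j$ did not exist, some edge would miss $[a_{j-1},\infty)$. Together with the edges found at the earlier steps, this would give at most $j\le d+1$ edges with no common point. So $a_1,\ldots,a_{d+1}$ all exist.

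An edge that avoids $a_1,\ldots,a_d$ must meet each of the $d+1$ open intervals into which these points cut the line. This is impossible for a $d$-interval, so $\{a_1,\ldots,a_d\}$ is a transversal.
\end{proof}

We do not know whether $h_d(p,q)=p-q+d$ for all $p\ge q>d$. Theorem \ref{asymptotic} shows that this holds up to a factor $1+o(1)$ as $q\to\infty$. Indeed, for $q>d$ we have $dm/b\le p-q+d$, and $\xi\to1$ by Lemma \ref{phi}(b).

For fixed $q$ and $d\to\infty$, Theorem \ref{order} gives the order of $h_d(p,q)$, but our proofs do not give the leading constant.

Our upper bounds apply in particular to separated $d$-intervals, but the lower bounds do not carry over. If separated $d$-intervals have no common point, then on each of the $d$ lines some two of them are disjoint, so some $2d$ of them have no common point. Thus for $q\ge2d$ the $(q,q)$ property forces $\tau=1$ in the separated case, whereas $h_d(q,q)=d$. It would be interesting to find the separated analogue of Theorem \ref{order}.

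\end{document}
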